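# High points and cover times on Liouville quantum gravity tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $\gamma\in(0,2)$ and tile the torus by dyadic squares of roughly equal $\gamma$-Liouville quantum gravity size. We determine to leading order the maximum of the discrete Gaussian free field on the adjacency graph of the tiles, and the growth exponent of each of its sets of high points. The parabolic spectrum of the Euclidean lattice is replaced by a hyperbola, possibly continued along a tangent line. We deduce that the cover time of simple random walk, divided by $|E|\log^2|V|$, converges to a constant for every $\gamma$. Under an explicit condition the constant is $(1-\gamma^2/4)^{-2}/(2\pi\sigma)$, where $\sigma$ is the effective conductivity of the tiling.

## 1. Introduction

Let $h$ be the zero-mean Gaussian free field (GFF) on $\mathbf T=\mathbf R^2/\mathbf Z^2$, with covariance $-\log|z-w|+O(1)$. Write $h_r(z)$ for its circle averages. Fix $\gamma\in(0,2)$ and put
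$$Q=\frac2\gamma+\frac\gamma2,\qquad \chi=\frac2\gamma-\frac\gamma2=\sqrt{Q^2-4}.$$
For a closed square $S$, let $|S|$ be its side length, $v_S$ its center, and $cS$ its dilation by $c$ about $v_S$. Set
$$t(S)=\log(1/|S|),\qquad Y(S)=Q\,t(S)-h_{|S|/2}(v_S).$$
The Liouville quantum gravity (LQG) area of $S$ is typically of order $e^{-\gamma Y(S)}$.

Given a level $L$, call a dyadic square $S$ *marked* if $Y(S)<L$. Call it *split* if $3S$ contains a marked square of side at most $|S|$. The maximal dyadic squares that are not split are the *cells*. This is the subdivision of Duplantier and Sheffield [9], in the circle average form of [10], graded so that neighboring cells have comparable sizes.

Finally, fix $m\in\{1,2,4,\dots\}$ and cut each cell into $m\times m$ equal *tiles*. The basic case is $m=1$. Joining tiles that share a segment gives a random graph $G_L=(V_L,E_L)$ of degree at most $8$. All edges have conductance one.

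Given $G_L$, let $F$ be the discrete GFF with density proportional to $e^{-\mathcal E(F)/2}$, where
$$\mathcal E(\varphi)=\sum_{\{x,y\}\in E_L}(\varphi(x)-\varphi(y))^2.$$
We regard functions on $V_L$ as piecewise constant functions on $\mathbf T$, and normalize $\int F=0$.

**Theorem 1.1.** *For every $\gamma\in(0,2)$ and every $m$ there are constants $\sigma\ge1$ and $0<\lambda_0\le\chi\sqrt{2\pi\sigma}$ with the following property. Define*
$$\Lambda(\lambda)=Q-\sqrt{\chi^2-\frac{\lambda^2}{2\pi\sigma}},\qquad f(a)=\min_{0\le\lambda\le\lambda_0}(\Lambda(\lambda)-\lambda a),\qquad a_*=\min_{0<\lambda\le\lambda_0}\frac{\Lambda(\lambda)}\lambda .$$
*Then, for $0<a<a_*$, in probability as $L\to\infty$,*
$$\frac{\log|V_L|}L\to\gamma,\qquad \frac{\max F}L\to a_*,\qquad \frac{\log\#\{x:F(x)\ge aL\}}L\to f(a).$$

For $a\le\Lambda'(\lambda_0)$ the spectrum is the hyperbola
$$f(a)=Q-\chi\sqrt{1+2\pi\sigma a^2}.\tag{1.1}$$
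Beyond that point it is linear. The constant $\lambda_0$, defined in Section 4, measures the cost of long narrow tubes in the graph.

**Theorem 1.2.** *Let $\tau_L$ be the cover time of simple random walk on $G_L$, from any starting tile. For every $\gamma\in(0,2)$ and every $m$,*
$$\frac{\tau_L}{|E_L|\log^2|V_L|}\longrightarrow\frac{a_*^2}{\gamma^2}\qquad\text{in probability.}$$

The next theorem gives a condition under which tubes play no role.

**Theorem 1.3.** *There is an absolute constant $C_0$ such that, with $\kappa=1+C_0/m$, we have $\sigma\le\kappa$ and $\lambda_0\ge\chi\sqrt{2\pi/\kappa}$. If $Q\ge2\kappa$, then (1.1) holds on all of $(0,a_*)$ and, in probability,*
$$\frac{\max F}{\log|V_L|}\to\frac1{\sqrt{2\pi\sigma}\,(1-\gamma^2/4)},\qquad\frac{\tau_L}{|E_L|\log^2|V_L|}\to\frac1{2\pi\sigma(1-\gamma^2/4)^2}.\tag{1.2}$$

Thus (1.2) holds for $m=1$ when $\gamma$ is small, and for each $\gamma\in(0,2)$ once the fixed integer $m$ is large enough.

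Hu, Miller and Peres [14] computed the dimension of the thick points of the continuum GFF. They related these points both to high points of lattice fields and to the geometry of LQG. The two subjects meet in Theorem 1.1: the high points of $F$ are found near thick points of $h$, where the tiles are small and the resistances are large.

On the square lattice, the maximum was found in [2], the high point exponents in [5], and the cover time in [6]. Those results correspond to $\gamma=0$ and $\sigma=1$. Limit laws for the Euclidean cover time have now been obtained [16, 20].

For bounded degree planar graphs, Jonasson and Schramm [15] proved a cover time lower bound of order $|V|\log^2|V|$. For random maps in the LQG classes there are resistance estimates [11] and invariance principles [1, 12, 13, 17]. An invariance principle does not determine the cover time, which depends on polynomially rare neighborhoods. We know of no earlier sharp cover time asymptotics for simple random walk on a discretization of LQG.

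Our results have two limitations. They concern these tilings, and not uniform planar maps. Also, we do not compute $\sigma$ or $\lambda_0$, and we do not know whether (1.2) holds for $m=1$ and all $\gamma$.

Several ideas come from earlier work. The subadditive quantities of Section 3 are modeled on those of Dal Maso and Modica [4]. The equation for $\Lambda$ is a KPZ relation, and Borot, Bouttier and Duplantier [3] used such a relation to transform the large deviations of loop nesting. Schweiger and Zeitouni [18] combined homogenization with extreme value estimates in Euclidean random environments. The passage from maxima to cover times is due to [8, 7, 19].

Section 2 collects facts about resistances and about changes of scale. In Section 3 we show that every square containing many tiles conducts like a continuous medium. Section 4 proves the theorems, by a first moment bound and a second moment argument on a tree of nested squares. A Gaussian estimate is proved in the Appendix.

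Constants $c,C$ may depend on $\gamma$ and $m$ unless they are called absolute. "With high probability" means with probability tending to one as $L\to\infty$.

## 2. The tiling and the free field

### 2.1. Resistances

For $\alpha\ge0$, the Gaussian Chernoff bound gives
$$\mathbf P[Y(S)<L]\le C_\alpha\, e^{\alpha L-(\alpha Q-\alpha^2/2)t(S)}.\tag{2.1}$$
Take $\alpha=Q$ and sum over squares. Since $Q>2$, there are almost surely finitely many marks. Moreover, for some constant $K$, with high probability every mark has $t(S)\le KL$.

If $S$ is split, then so is every dyadic square of side $2|S|$ that meets $S$, because its triple contains $3S$. Hence the sides of neighboring cells differ by a factor of at most two.

Let $H_S$ be the space of functions supported on the tiles contained in the interior of $3S$. For dyadic $T\subsetneq S$, define the resistance $\rho(S,T)$ by
$$\rho(S,T)^{-1}=\inf\{\mathcal E(\varphi):\varphi\in H_S,\ \varphi=1\text{ on every tile meeting }2T\},$$
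and put $\rho(S,S)=0$. It increases as $T$ shrinks.

**Lemma 2.1.** *Suppose $T\subset S$ is marked. Then:*

*(i) $\rho(S,T)$ is determined by the field in $5S$ outside the open disk inscribed in $T$;*

*(ii) $\rho(S,T)\le\frac{1+C_1/m}{2\pi}\log\frac{|S|}{|T|}+C$, where $C_1$ is absolute.*

*Proof.* The nine dyadic squares forming $3S$ are split, and their tiling depends only on marks in $5S$. Since $T$ is marked, marks on its ancestors cause no further splitting. Marks on its descendants affect only cells inside $2T$, and these do not enter the variational problem. Every other dyadic square has interior disjoint from $T$. This proves (i).

Let $j(z)=(z-v_T)/(2\pi|z-v_T|^2)$. Its fluxes through the segments between tiles define a unit flow from the tiles meeting $2T$ to the boundary of $3S$. A cell outside $2T$ has side at most an absolute constant times its distance from $v_T$, since otherwise it would be split.

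Assign half the energy of each edge to each of its two tiles. The squared lengths of the segments on one side of a tile $x$ sum to at most $|x|^2$. So $x$ receives at most $(1+C_1/m)\int_x|j|^2$, and Thomson's principle gives (ii). ∎

Write $\langle\varphi\rangle_S$ for the Lebesgue average of $\varphi$ over $S$.

**Lemma 2.2.** *Let $e=\mathcal E(\varphi)^{1/2}$.*

*(i) If $|S|$, $|T|$ and $\operatorname{dist}(S,T)$ are at most $b\min(|S|,|T|)$, then $|\langle\varphi\rangle_S-\langle\varphi\rangle_T|\le C_be$. If $\varphi\in H_S$, then $|\langle\varphi\rangle_S|\le Ce$.*

*(ii) For some $c\in(2,3)$, we have $|\varphi-\langle\varphi\rangle_S|\le Ce$ on every tile meeting $\partial(cS)$.*

*(iii) For dyadic $S\supset T\supset U$,*
$$|\langle\varphi\rangle_S-\langle\varphi\rangle_U|\le\big(\sqrt{\rho(S,T)+\rho(T,U)}+C\big)e.$$

*Proof.* Inside a square of side $r$, the squared lengths of the segments sum to at most $Cr^2$. Indeed, the tiles of side at most $r$ that meet it have total area at most $9r^2$, and boundedly many larger tiles meet it. By Cauchy–Schwarz, the total variation of $\varphi$ in this square is at most $Cre$. The Poincaré inequality for functions of bounded variation gives (i).

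The same bounds control the average over $c\in(2,3)$ of two quantities: the variation of $\varphi$ along $\partial(cS)$, and the mean of $|\varphi-\langle\varphi\rangle_S|$ on that contour. This gives (ii).

For (iii), choose such contours for $S$, $T$ and $U$. Distinct squares give nested contours. Suppose $\varphi\le b_1$ on the contour of $S$ and $\varphi\ge b_2>b_1$ on that of $T$. Truncate $\varphi$ to $[b_1,b_2]$. Set it equal to $b_1$ outside the first contour and to $b_2$ inside the second. This test function shows
$$(b_2-b_1)^2\le\rho(S,T)\,\mathcal E_{\rm out},$$
where $\mathcal E_{\rm out}$ is the energy of $\varphi$ on edges having a tile strictly outside the contour of $T$.

The same argument applies to $-\varphi$. It also applies to the pair $T,U$, using the edges that have a tile strictly inside the contour of $T$. The two edge sets are disjoint, so (ii) and Cauchy–Schwarz finish the proof. ∎

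Applying (i) and (iii) to the minimizer for $\rho(S,U)$ yields
$$\sqrt{\rho(S,U)}\le\sqrt{\rho(S,T)+\rho(T,U)}+C.\tag{2.2}$$

### 2.2. Change of scale

Until Section 4.3 we work in a planar *reference model*. Let $S_0=[0,1]^2$, and let $h$ be a whole-plane GFF with $h_{10}(v_{S_0})=0$. Construct the tiling from the dyadic squares of side at most one. When the level is $\ell$ rather than $L$, write $\mathbf E_\ell$ for expectation.

Let $R\ge100$, and let $S\subset3S_0$ be dyadic with $R|S|\le1$. Let $D_S$ be the disk of radius $R|S|$ about $v_S$. Let $\mathcal F_S$ be generated by the field outside $D_S$, and let $\mathfrak h_S$ be its harmonic extension to $D_S$. Define
$$\omega(S)=\sup_{|z-v_S|\le R|S|/2}|\mathfrak h_S(z)-\mathfrak h_S(v_S)|,\qquad y(S)=Qt(S)-\mathfrak h_S(v_S),$$
$$\ell(S)=L-Qt(S)+h_{10|S|}(v_S).$$
Call $S$ *regular* if $\omega(S)\le\sqrt R$.

Let $\hat h_S$ be $h-h_{10|S|}(v_S)$ restricted to the disk of radius $10|S|$ about $v_S$, in coordinates that send $S$ to $S_0$. The marks in $5S$ are those of $\hat h_S$ at level $\ell(S)$.

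**Lemma 2.3.** *The square $S$ is regular with probability at least $1-Ce^{-cR}$. Given $\mathcal F_S$, the variable $\ell(S)$ is $N(L-y(S),\log(R/10))$ and is independent of $\hat h_S$.*

*Let $\Phi$ be a functional with values in $[0,1]$. Put $u=\mathbf E[\Phi(\hat h_S)\mid\mathcal F_S]$ and $u'=\mathbf E\Phi(h)$. If $S$ is regular, then*
$$|u-u'|\le CR^{-1/2},\qquad u\le Cu'+Ce^{-c\sqrt R},\qquad u'\le Cu+Ce^{-c\sqrt R}.$$

The proof is in the Appendix.

## 3. Homogenization

### 3.1. Two subadditive quantities

A function $\psi$ on the corners of the tiles defines a flow: $\psi(x,y)$ is the counterclockwise increment of $\psi$ along the part of $\partial x$ shared with $y$. For a split square $B$, put
$$\mathcal E_B(\varphi)=\tfrac12\sum_{x\subset B}\sum_{y\sim x}(\varphi(y)-\varphi(x))^2,\qquad\mathcal E^*_B(\psi)=\tfrac12\sum_{x\subset B}\sum_{y\sim x}\psi(x,y)^2.$$
Functions on the plane are evaluated at tile centers in $\mathcal E_B$, and at corners in $\mathcal E_B^*$. For $p\in\mathbf R^2$ define
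$$A(B,p)=|B|^{-2}\min_w\mathcal E_B(p\cdot z+w),\qquad A^*(B,p)=|B|^{-2}\min_w\mathcal E^*_B(p\cdot z+w).$$
In the first minimum $w$ is supported on tiles contained in the interior of $B$. In the second it is supported on corners in the interior of $B$. We call the minimizers *correctors*.

With $w=0$, a tile $x$ contributes at most $C_2|p|^2|x|^2$ to either energy. If $B$ is not split, set $A=A^*=C_2|p|^2$. Then each $X\in\{A,A^*\}$ is a bounded quadratic form in $p$. Adding the correctors of subsquares shows that
$$X(B,p)\le4^{-k}\sum_{B'\subset B,\ |B'|=2^{-k}|B|}X(B',p).\tag{3.1}$$

For split $B$ we also have, with $\kappa=1+C_0/m$ and an absolute constant $C_0\ge C_1$,
$$\kappa^{-1}\le A^*(B,e_2)\le1.\tag{3.2}$$
The upper bound follows by taking $w=0$. For the lower bound, consider
$$\tfrac12\sum_{x\subset B}\sum_{y\sim x}(v_y-v_x)_1\,\psi(x,y).$$
Changing $\psi$ at an interior corner adds a circulation around a cycle, which leaves this sum unchanged. For $\psi=z_2$ the sum is at least $(1-\frac1{4m})|B|^2$. Within each cell the tiles form a square grid, so $\mathcal E_B(z_1)\le(1+C/m)|B|^2$ with $C$ absolute. Cauchy–Schwarz now gives (3.2).

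By the symmetries of the square, $\bar X(\ell)=\mathbf E_\ell X(S_0,p)$ is the same for all unit vectors $p$. Set
$$X_\infty=\limsup_{\ell\to\infty}\bar X(\ell),\qquad\sigma=1/A^*_\infty\in[1,\kappa].$$

**Lemma 3.1.** *For $X\in\{A,A^*\}$, the average $J(s)=s^{-1}\int_s^{2s}\bar X(\ell)\,d\ell$ tends to $X_\infty$ as $s\to\infty$.*

*Proof.* By (3.1) and Lemma 2.3 with $R=2^{k/2}$,
$$\bar X(\ell)\le4^{-k}\sum_{B\subset S_0,\ |B|=2^{-k}}\mathbf E_\ell\bar X(\ell(B))+C2^{-k/4}.$$
Here $\ell(B)$ is Gaussian with mean $\ell-Qk\log2$ and variance $k\log2+O(1)$.

Let $3s\le\ell\le3s^{3/2}$, and average over those $k$ for which the mean lies in $[s,2s]$. The means are equally spaced, and the variances lie between $cs$ and $Cs^{3/2}$. By comparison with a Gaussian integral, the resulting mixture has density at most $(1+Cs^{-1/2})/s$ on $[s,2s]$. Its mass outside this interval is at most $Cs^{-1/4}$. Hence
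$$\bar X(\ell)\le J(s)+Cs^{-1/4}\qquad(3s\le\ell\le3s^{3/2}).$$
In particular, $J(s^{3/2})\le J(s)+Cs^{-1/4}$. Iterating $s\mapsto s^{3/2}$ gives $X_\infty\le J(s)+C's^{-1/4}$. The bound $\limsup J\le X_\infty$ is immediate. ∎

**Lemma 3.2.** *Fix $\theta>0$ and let $R$ be a sufficiently large power of two. For dyadic $B\subset3S_0$, let $\mathcal G$ be the event that every dyadic $B'\subset B$ of side $|B|/R^2$ is regular and satisfies $y(B')\le L-\log^2R$. Then*
$$\mathbf P\Big[\mathcal G,\ \max_{|p|=1}X(B,p)>X_\infty+\theta\Big]\le C_\theta R^2e^{-c\theta^2R^2}.$$

*Proof.* It suffices to treat a fixed $p$ from a finite net, with $\theta/2$ in place of $\theta$. Divide the squares $B'$ into $4R^2$ classes of size $R^2/4$, so that the disks $D_{B'}$ in each class are disjoint.

Given the field outside the disks of one class, the variables $X(B',p)$ in that class are independent and bounded. If its squares satisfy the stated conditions, Lemma 2.3 bounds their conditional means by $X_\infty+\theta/4$. Apply Hoeffding's inequality to each class, and then (3.1). ∎

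Letting $L\to\infty$ and then $R\to\infty$, we obtain, for each fixed $B$,
$$\Big(\max_{|p|=1}X(B,p)-X_\infty\Big)_+\to0\quad\text{in probability.}\tag{3.3}$$

### 3.2. The effective conductivity

**Proposition 3.3.** *We have $A_\infty\le\sigma$.*

*Proof.* Take the level to be uniform on $[s,2s]$ and let $s\to\infty$. Lemma 3.1, (3.1) and (3.3) imply that $A^*(B,p)\to|p|^2/\sigma$ in probability for every dyadic $B\subset S_0$. Pass to a subsequence along which all these quadratic forms converge almost surely. The largest tile size in $3S_0$ tends to zero.

Let $\psi$ be $z_2$ plus its corrector in $S_0$. Let $\psi_k$ be $z_2$ plus its correctors in all subsquares of side $2^{-k}$. By minimality, for fixed $k$,
$$\mathcal E^*_{S_0}(\psi-\psi_k)=\mathcal E^*_{S_0}(\psi_k)-\mathcal E^*_{S_0}(\psi)\to0.\tag{3.4}$$
The function $\psi$ is harmonic at interior corners. Hence there is a function $u$ on the tiles of $S_0$ with $u(y)-u(x)=\sigma\psi(x,y)$. Its energy is at most $\sigma+o(1)$.

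Let $\zeta$ be smooth and compactly supported in the interior of $S_0$. Summing the jumps of $u$ across vertical segments gives
$$\int\zeta\,\partial_1u=\sigma\sum_{|B|=2^{-k}}\zeta(v_B)\,\mathcal E_B^*(\psi,z_2)+O(2^{-k}).$$
The same formula holds for $\partial_2u$, with $-z_1$ in place of $z_2$. By (3.4) we may replace $\psi$ by $\psi_k$. The pairing $|B|^{-2}\mathcal E_B^*(\psi_k,p\cdot z)$ is the bilinear form of $A^*(B,\cdot)$ evaluated at $(e_2,p)$, so it tends to $p_2/\sigma$.

Thus $\nabla u\to e_1$ as distributions. The total variation of $u$ is bounded, so after adding constants we have $u\to z_1$ in $L^1$.

It remains to correct the boundary values. Fix $\delta>0$ and consider the square contours at distances in $[\delta,2\delta]$ from $\partial S_0$. Write $|e|$ for the length of the segment of an edge $e$. By averaging, we can choose a contour along which $\int|u-z_1|\to0$ and
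$$\sum_{e\text{ crossed}}\frac{(du(e))^2}{|e|}\le\frac C\delta .$$
On an arc of length $r$, the crossed segments have total length at most $Cr+o(1)$. By Cauchy–Schwarz, $u$ oscillates by at most $C_\delta\sqrt{r+o(1)}$ on that arc. Therefore the maximum $\eta$ of $|u-z_1|$ over tiles meeting the contour tends to zero.

Put $g(x)=\eta\min(1,2\operatorname{dist}(x,\partial S_0)/\delta)$. On tiles outside the contour, replace $u$ by the median of $z_1-g$, $u$ and $z_1+g$. The result is admissible for $A(S_0,e_1)$. A squared increment of the median is at most the sum of the three squared increments. Hence the energy is at most $\sigma+C\delta+o(1)$.

Letting $\delta\to0$ gives $\limsup A(S_0,e_1)\le\sigma$. Take expectations and use Lemma 3.1. ∎

Call $B$ *$\theta$-good* if it is split and, for every $p$,
$$A(B,p)\le(\sigma+\theta)|p|^2,\qquad A^*(B,p)\le(\sigma^{-1}+\theta)|p|^2 .$$

**Lemma 3.4.** *Let $\theta\le1/8$ be a power of two. Let $S=S^0\supset\dots\supset S^k=T$ be successive dyadic squares, with $T$ marked. Suppose that, for $j<k$, every dyadic square of side $\theta|S^j|$ in $3S^j$ is $\theta$-good. Then*
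$$\Big|\rho(S,T)-\frac{k\log2}{2\pi\sigma}\Big|\le C\theta k+C.$$

*Proof.* Partition each $3S^j\setminus3S^{j+1}$ into good squares $B$. On each $3B$, the gradients of $\log|z-v_T|$ and $\arg(z-v_T)$ are constant up to a relative error $C\theta$.

The flow in Lemma 2.1 is given locally by $\psi=\arg(z-v_T)/(2\pi)$. In each $B$, add the corrector for $A^*(B,\nabla\psi(v_B))$. This produces a unit flow of energy at most $(\sigma^{-1}+C\theta)k\log2/(2\pi)+C$, which proves the upper bound.

For the lower bound, truncate $\log(|S|/(2|z-v_T|))$ to $[0,(k-3)\log2]$. Add the corrector for $A$ in each $B$ on which there is no truncation. The result lies in $H_S$ and equals $(k-3)\log2$ on the tiles meeting $2T$. Its energy is at most $2\pi(\sigma+C\theta)k\log2+C$. ∎

## 4. High points

Lemma 3.4 does not apply to a chain of squares along which $Y$ stays close to $L$. Such a chain is a narrow tube. To account for tubes, define for $\beta\ge0$
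$$Z_k(\beta,\delta)=\int_{-\delta k}^{\delta k}\mathbf E_\ell\sum_{T\subset S_0,\ |T|=2^{-k}}\mathbf 1_{\{\ell-\delta k\le Y(T)<\ell\}}\,e^{\beta\rho(S_0,T)}\,d\ell,$$
$$P(\beta)=\lim_{\delta\downarrow0}\limsup_{k\to\infty}\frac1k\log Z_k(\beta,\delta),\qquad\beta_0=\inf\{\beta:P(\beta)\ge0\}.$$
The limit in $\delta$ is decreasing. By (2.1) with $\alpha=Q$ and Lemma 2.1,
$$\log Z_k(\beta,\delta)\le\Big(\frac{\beta\kappa}{2\pi}-\frac{\chi^2}2\Big)k\log2+Q\delta k+o(k).\tag{4.1}$$
Thus $\beta_0\ge\pi\chi^2/\kappa$. Since $0\le\rho\le C(k+1)$, the function $P$ is either identically $-\infty$ or nondecreasing and Lipschitz. In particular, $P(\beta_0)=0$ if $\beta_0<\infty$. We define
$$\lambda_0=\min\big(\sqrt{2\beta_0},\ \chi\sqrt{2\pi\sigma}\big).$$

We will use the fact that $\alpha=\Lambda(\lambda)$ solves
$$\alpha Q-\frac{\alpha^2}2=2+\frac{\lambda^2}{4\pi\sigma},\qquad\text{and}\qquad\Lambda'(\lambda)=\frac\lambda{2\pi\sigma(Q-\alpha)}.\tag{4.2}$$

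### 4.1. The upper bound

Call a marked square *terminal* if none of its four children is marked.

**Proposition 4.1.** *Let $0\le\lambda<\lambda_0$, $\beta=\lambda^2/2$ and $\varepsilon>0$. With high probability,*
$$\sum_{U\subset S_0\text{ terminal}}e^{\beta\rho(S_0,U)}\le e^{(\Lambda(\lambda)+\varepsilon)L}.$$

*Proof.* Since $P(\beta)<0$, there is $\delta_1>0$ with $Z_k(\beta,\delta_1)\le1$ for large $k$. Fix a small $\delta>0$, and then a power of two $\theta$ much smaller than $\delta$. Let $R$ be a power of two comparable to $L^4$.

With high probability the following statements hold for all dyadic squares in $3S_0$.

- (a) Every mark has $t(S)\le KL$, and $|Y(S_0)|\le L^{2/3}$.
- (b) Suppose $t(S),t(T)\le3KL$, and the sides and distance of $S,T$ are at most $L^9\min(|S|,|T|)$. Then $|Y(S)-Y(T)|\le L^{2/3}$. If $R|T|\le1$, then also $T$ is regular, and both $y(T)$ and $L-\ell(T)$ are within $L^{2/3}$ of $Y(S)$.
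- (c) Every $B$ with $t(B)\le2KL$ and $Y(B)\le(1-\delta/2)L$ is $\theta$-good.

Statement (a) follows from (2.1). The $e^{O(L)}$ differences in (b) are Gaussian, with mean and variance $O(\log L)$, so (b) follows from a union bound and Lemma 2.3. Given (b), statement (c) follows from Lemma 3.2, Proposition 3.3 and another union bound. Call the intersection of these events $\mathcal G$.

Work on $\mathcal G$, and let $U$ be terminal. Then $L-L^{2/3}\le Y(U)<L$. Let $S$ be the largest ancestor of $U$ with $Y(S)>(1-\delta)L$. By (a) and (b), $S$ is marked and regular, and
$$t(S)\ge L^{1/4},\qquad y(S)\le L,\qquad 0\le\ell(S)\le2\delta L.\tag{4.3}$$
By (b) and (c), Lemma 3.4 applies between $S_0$ and $S$. Together with (2.2), it gives
$$\rho(S_0,U)\le(1+\delta)\frac{t(S)}{2\pi\sigma}+\rho(S,U)+C\sqrt L.\tag{4.4}$$

For fixed $S$, put
$$W_k(S)=\sum_{U\subset S,\ |U|=2^{-k}|S|}\mathbf 1_{\{L-L^{2/3}\le Y(U)<L\}}\,e^{\beta\rho(S,U)}.$$
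Always $W_k\le Ce^{Ck}$. We use this bound when $k\le2\delta L/\delta_1$. For larger $k=O(L)$, Lemma 2.3 gives, when $S$ is regular,
$$\mathbf E\big[W_k(S)\mathbf 1_{\{0\le\ell(S)\le2\delta L\}}\mid\mathcal F_S\big]\le CZ_k(\beta,\delta_1)+Ce^{Ck-c\sqrt R}\le C.$$
Here we used that the conditional density of $\ell(S)$ is bounded.

By (4.3) and (4.4), the expectation on $\mathcal G$ of the sum in the proposition is therefore at most
$$e^{C\delta L/\delta_1+o(L)}\sum_{S:\ L^{1/4}\le t(S)\le KL}e^{\beta(1+\delta)t(S)/(2\pi\sigma)}\,\mathbf P[y(S)\le L].$$
The bound (2.1) holds for $y(S)$ as well. Apply it with $\alpha=\Lambda(\lambda\sqrt{1+\delta})$. By (4.2), each dyadic generation contributes at most $Ce^{\alpha L}$ to the last sum. Take $\delta$ small and apply Markov's inequality. ∎

### 4.2. The lower bound

Let $F^S$ denote the discrete GFF on $H_S$, that is, the standard Gaussian vector of $(H_S,\mathcal E)$. For squares with disjoint triples these spaces are orthogonal, and the fields are independent given the graph.

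**Proposition 4.2.** *Let $0<a<a_*$ and $\varepsilon>0$. There is a finite family of dyadic squares in $S_0$, with disjoint triples, such that the following holds for large $L$. With probability at least $1-\varepsilon$, some member $S$ contains at least $e^{(f(a)-\varepsilon)L}$ tiles on which $F^S\ge(a-\varepsilon)L$.*

*Proof.* Note that $f(a)>0$. Let $\lambda>0$ attain the minimum defining $f(a)$, and put $\alpha=\Lambda(\lambda)$. Since $\Lambda'$ blows up at $\chi\sqrt{2\pi\sigma}$, we have $\alpha<Q$. There are two cases:

- $a=\Lambda'(\lambda)$; or
- $a>\Lambda'(\lambda)$ and $\lambda^2/2=\beta_0$.

Fix a small $\delta>0$, and then a large integer $k$. In the second case choose $k$ so that $Z_k(\beta_0,\delta)\ge e^{-\delta k}$. This holds for infinitely many $k$, because $P(\beta_0)=0$. Put
$$t=k\log2,\qquad g=\lceil\delta k\rceil,\qquad R=2^g.$$
In this proof, constants $c,C$ may depend on $a$, but not on $\delta$ or $k$.

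*Step 1: a tree of squares.* The children of a node $S$ are indexed by the $4^k$ dyadic squares $T\subset S$ of side $2^{-k}|S|$. The child $T^\circ$ is the dyadic square of side $R^{-2}|T|$ whose lower left corner is $v_T$. The disk $D_{T^\circ}$ lies well inside the disk inscribed in $T$.

Fix a regular root, condition on its $\sigma$-field $\mathcal F$, and let $y_0$ be its value of $y$. We will choose targets $y_i$ and resistances $r_i$. A node $S$ at depth $i$ is *admissible* if it is regular and $|y(S)-y_i|\le1$.

Let $S$ be admissible at depth $i$. Let $E_T$ be an event determined by the field outside the disk inscribed in $T$, on which $|Y(T)-y_{i+1}|\le g$. We claim that
$$\mathbf P[E_T,\ T^\circ\text{ admissible}\mid\mathcal F_S]\ge e^{-Cg}\,\mathbf P[E_T\mid\mathcal F_S]-Ce^{-cR}.\tag{4.5}$$
To see this, condition on the field outside the inscribed disk. Except with probability $Ce^{-cR}$, its harmonic extension changes by at most one between $v_T$ and $v_{T^\circ}$. In that case $y(T^\circ)$ is Gaussian with mean $Y(T)+O(g)$ and variance $g\log2+O(1)$. So it falls within one of $y_{i+1}$ with probability at least $e^{-Cg}$. Regularity of $T^\circ$ fails with probability at most $Ce^{-cR}$.

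Both exceptional bounds hold conditionally on $\mathcal F_S$, because $\mathfrak h_S$ oscillates by $O(R^{-1/2})$ on $S$. This proves (4.5).

*Step 2: three kinds of link.* Call the link from $S$ to $T^\circ$ *open* if both ends are admissible and $E_T$ occurs. For each kind of link we bound the expected number of open links from an admissible $S$, given $\mathcal F_S$, from below by a number $\mu_i$.

*Wide links.* Put
$$y_{i+1}=y_i+(Q-\alpha)t,\qquad r_i=(1-\delta)\frac t{2\pi\sigma}.$$
Let $E_T$ require that $|Y(T)-y_{i+1}|\le1$ and $\rho(S,T)\ge r_i$. We use these links as long as $y_{i+1}\le L-\ell_0$, where $\ell_0$ is a large constant depending on $k$. Then $T$ is marked on $E_T$, so Lemma 2.1 gives the required measurability.

Given $\mathcal F_S$, the variable $Y(T)-y(S)$ is Gaussian with mean $Qt+O(1)$ and variance $t+O(g)$. The first requirement therefore has probability at least $e^{-\alpha^2t/2-Cg}$. By (3.3), Proposition 3.3, and Lemmas 3.4 and 2.3, the probability that the second requirement fails tends to zero as $\ell_0\to\infty$. By (4.5) we can take
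$$\mu_i=e^{(2-\alpha^2/2)t-C\delta k}.$$
There are $L/((Q-\alpha)t)+O(1)$ such generations. If $a=\Lambda'(\lambda)$, the tree ends here.

*Connecting links.* Otherwise, move the target to $L$ in steps of size at most one. Let $E_T=\{|Y(T)-y_{i+1}|\le1\}$ and $r_i=0$. We can take $\mu_i=e^{-Ck}$. The number of these generations is bounded independently of $L$ and $y_0$.

*Narrow links.* Keep the target equal to $L$, and set
$$E_T=\{L-\delta k\le Y(T)<L,\ \rho(S,T)\ge r\}.$$
To choose $r$, split the sum defining $Z_k(\beta_0,\delta)$ according to the integer part of $\rho$. For some integer $r\le Ck$ we obtain
$$\int_{-\delta k}^{\delta k}\mathbf E_\ell\#\{T:\ell-\delta k\le Y(T)<\ell,\ \rho(S_0,T)\ge r\}\,d\ell\ \ge\ e^{-\beta_0r-2\delta k}.$$
Comparison with (4.1) at $\beta=0$ shows that $r\ge ck$.

Given $\mathcal F_S$, the density of $\ell(S)$ is at least $e^{-Cg}$ on $[-\delta k,\delta k]$. By Lemma 2.3 and (4.5), we can take
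$$r_i=r,\qquad\mu_i=e^{-\lambda^2r/2-C\delta k}.$$
We use $\lceil(a-\Lambda'(\lambda))L/(\lambda r)\rceil$ such generations.

In all three cases the additive errors total at most $Ce^{Ck-c\sqrt R}$. They are negligible because $R$ is exponentially large in $k$.

Finally, thin the tree. At each admissible node $S$, use an independent coin to keep all its open links, or to close them all. Choose the probability, as a function of $\mathfrak h_S$, so that the conditional expected number of open links is exactly $\mu_i$.

*Step 3: the discrete field.* Let $n$ be the depth of the tree, and let $\tilde F$ be the field $F^S$ of the root. Condition on the graph and on the coins.

Consider an open path from the root to a leaf. For each of its links with $r_i>0$, let $\rho_i\ge r_i$ be its resistance and $\varphi_i$ the corresponding minimizer. Put
$$N_i=\sqrt{\rho_i}\,\mathcal E(\tilde F,\varphi_i).$$
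Each $\varphi_i$ is constant wherever a later one has nonzero gradient. Hence the $N_i$ are independent standard Gaussians.

The average of $\tilde F$ over the leaf has covariance $\sqrt{\rho_i}$ with $N_i$. It is therefore $\sum_i\sqrt{\rho_i}N_i$ plus an independent centered Gaussian remainder.

Call the leaf *successful* if its path is open, $N_i\ge\lambda\sqrt{r_i}$ whenever $r_i>0$, and the remainder is nonnegative. Some tile overlapping a successful leaf then satisfies
$$\tilde F\ge\lambda\sum_ir_i\ge(a-C\delta)L-O(1).$$
The last square $T$ on the path is marked, so this tile lies in $T$. Distinct leaves thus give distinct tiles.

*Step 4: two moments.* Let $q_i=\mathbf P[N(0,1)\ge\lambda\sqrt{r_i}]$ if $r_i>0$, and $q_i=1$ otherwise. Put $M_i=\prod_{j<i}\mu_jq_j$. By (4.2), a wide generation satisfies
$$\log(\mu_iq_i)\ge(Q-\alpha)t\,\big(\Lambda(\lambda)-\lambda\Lambda'(\lambda)\big)-C\delta k>0.$$
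A narrow generation satisfies $\log(\mu_iq_i)\ge-\lambda^2r-C\delta k$.

Hence $M_i$ grows geometrically through the wide generations. From the last wide generation onward,
$$\log M_i\ge(f(a)-C\delta)L-O(1).$$
In particular, $\sum_{i\le n}M_i^{-1}$ is bounded for large $L$, by a constant independent of the root.

Let $\mathcal N$ count the successful leaves. Whether the path to a node $S$ is open is determined by $\mathcal F_S$ and the earlier coins. Successive conditioning gives $M_n/2\le\mathbf E\mathcal N\le M_n$.

Now take two leaves whose last common ancestor has depth $i$. Discard the conditions on the remainders. Also discard the conditions on the two links leaving that ancestor, except admissibility of their lower ends.

The two lower subtrees lie in disjoint disks, so they are conditionally independent by the Markov property of $h$. All the remaining Gaussians $N_j$ are independent given the graph. There are at most $16^k$ choices for the two children. Hence
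$$\mathbf E\mathcal N^2\le M_n+16^k\sum_{i<n}M_i\Big(\frac{M_n}{M_{i+1}}\Big)^2\le C_kM_n^2 .$$
By the Paley–Zygmund inequality, $\mathcal N\ge M_n/4$ with probability at least some $c_k>0$. The constant $c_k$ does not depend on the root.

*Step 5: many roots.* Take $b$ roots with disjoint disks. At least half of them are regular, except with probability $Ce^{-cR}$. Given the field outside their disks, their outcomes are independent. The probability that all of them fail is therefore at most
$$Ce^{-cR}+(1-c_k)^{b/2}+o(1).$$
Choose $\delta$ small, then $k$ large, and then $b$ large. ∎

### 4.3. Proofs of the theorems

*Proof of Theorem 1.1.* Return to the torus, and let $S_*$ be a dyadic square of side $1/16$. After rescaling, the law of $h$ on $5S_*$ is absolutely continuous with respect to that of the reference field on $5S_0$. This is the standard local absolute continuity of the GFF. Rescaling changes $L$ by a constant. With high probability all squares of side at least $1/16$ are split. Hence Propositions 4.1 and 4.2 apply in each $S_*$.

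Let $x$ be a tile. The parent of its cell is split, so the triple of that parent contains a terminal square $U$ of no larger side. Say $U\subset S_*$. With high probability, each $U$ is assigned in this way to at most $CL$ tiles.

We have
$$\operatorname{Var}(F(x)\mid G_L)=\sup_\varphi\frac{(\varphi(x)-\int\varphi)^2}{\mathcal E(\varphi)}.$$
Let $T$ be the ancestor of $U$ whose side equals that of the parent above. Lemma 2.2 compares $\varphi(x)$ successively with $\langle\varphi\rangle_T$, $\langle\varphi\rangle_{S_*}$ and $\int\varphi$. Since $\rho(S_*,T)\le\rho(S_*,U)$, with high probability
$$\operatorname{Var}(F(x)\mid G_L)\le\rho(S_*,U)+C\sqrt L\le CL\qquad\text{for all }x.\tag{4.6}$$

By Proposition 4.1, for $0\le\lambda<\lambda_0$ and $\varepsilon>0$, with high probability
$$\mathbf E\Big[\sum_xe^{\lambda F(x)}\,\Big|\,G_L\Big]\le e^{(\Lambda(\lambda)+\varepsilon)L}.$$
Taking $\lambda=0$ bounds $|V_L|$, since $\Lambda(0)=\gamma$. Markov's inequality and optimization over $\lambda$ give the other two upper bounds.

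For the lower bounds, let $S$ be one of the squares supplied by Proposition 4.2. Realize $F^S$ as the projection of $F$ on $H_S$. Then $F-F^S$ is harmonic on the tiles inside $3S$.

Harmonic replacement does not increase energy. Lemma 2.2(i), (ii) and the maximum principle therefore show that $(F-F^S)(x)$ has conditional variance at most $C_S$ for each tile $x\subset S$. There are $e^{O(L)}$ tiles, so $\max_S|F-F^S|=O(\sqrt L)$ with high probability.

Proposition 4.2 and the continuity of $f$ now give the lower bound on the number of high points. Letting $a\uparrow a_*$ gives the lower bound on the maximum. Letting $a\downarrow0$ gives the lower bound on $|V_L|$. ∎

*Proof of Theorem 1.2.* We use Theorem 1.1 of Zhai [19]. Consider a finite connected graph with edge set $E$. Let $\mathsf M$ be the expected maximum of its discrete GFF, and $\mathsf R$ its largest effective resistance. There are absolute constants such that, for $u\ge C$, the cover time $\tau$ from any vertex satisfies
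$$\mathbf P\Big[\big|\tau-|E|\mathsf M^2\big|\ge|E|\big(\sqrt{u\mathsf R}\,\mathsf M+u\mathsf R\big)\Big]\le Ce^{-cu}.$$
The value of $\mathsf M$ is the same whether the field is pinned at a vertex or has zero mean.

By (4.6), $\mathsf R\le CL$ with high probability. Gaussian concentration and Theorem 1.1 then give $\mathsf M/L\to a_*$ in probability. Take $u=\sqrt L$, and use $\log|V_L|/L\to\gamma$. ∎

*Proof of Theorem 1.3.* The bounds on $\sigma$ and $\lambda_0$ follow from (3.2) and (4.1). Without the constraint $\lambda\le\lambda_0$, the ratio $\Lambda(\lambda)/\lambda$ is smallest at
$$\lambda_*=\frac{2\chi}Q\sqrt{2\pi\sigma},\qquad\text{where}\qquad\frac{\Lambda(\lambda_*)}{\lambda_*}=\Lambda'(\lambda_*)=\frac2{\chi\sqrt{2\pi\sigma}}.$$
If $Q\ge2\kappa$, then $\lambda_*\le\chi\sqrt{2\pi/\kappa}\le\lambda_0$. So $a_*=\Lambda'(\lambda_*)$, and (1.1) holds up to $a_*$. Since $\gamma\chi=2(1-\gamma^2/4)$, Theorems 1.1 and 1.2 give (1.2). ∎

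## Appendix: A Gaussian estimate

*Proof of Lemma 2.3.* After rescaling $D_S$ to the unit disk, $\mathfrak h_S-\mathfrak h_S(v_S)$ is a centered harmonic Gaussian function with locally bounded variance. The mean value property bounds $\mathbf E\,\omega(S)$, and Gaussian concentration gives
$$\mathbf P[\omega(S)>x]\le Ce^{-cx^2}.$$

By the Markov property, $h-\mathfrak h_S$ is a zero-boundary GFF on $D_S$, independent of $\mathcal F_S$. Its circle averages about $v_S$ form a Brownian motion in logarithmic scale, independent of its angular part. This gives the conditional law of $\ell(S)$ and its independence from $\hat h_S$.

Rescale so that $|S|=1$. The conditional law $\nu_g$ of $\hat h_S$ is a fixed Gaussian law shifted by $g=\mathfrak h_S-\mathfrak h_S(v_S)$. If $S$ is regular, then $|\nabla g|\le CR^{-1/2}$ on the disk of radius $20$. Multiplying $g$ by a cutoff shows that the shift has Cameron–Martin norm at most $CR^{-1/2}$.

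For two regular shifts $g,g'$, the total variation distance between $\nu_g$ and $\nu_{g'}$ is therefore at most $CR^{-1/2}$. Hölder's inequality with exponent $q=\sqrt R$ also gives
$$\nu_g(\Phi)\le C\,\nu_{g'}(\Phi)^{1-1/q}\le C\,\nu_{g'}(\Phi)+Ce^{-q}.$$
The last step uses $x^{1-1/q}\le ex+e^{1-q}$ for $x\in[0,1]$.

The whole-plane GFF modulo constants is invariant under translation and scaling. Hence the reference law is the mixture of the laws $\nu_{g'}$. Nonregular shifts have total weight at most $Ce^{-cR}$. Averaging over $g'$ proves the three inequalities. ∎
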